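\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\avg}{avg}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\nabla_{\Lambda}}
\newcommand{\db}{\bar\partial_{\Lambda}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Asymptotics of discrete Green's functions\\ on general planar quad-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
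\maketitle

\begin{abstract}
\noindent
Bobenko and G\"unther determined the asymptotics of the discrete Green's function on parallelogram-graphs with bounded interior angles and bounded ratio of side lengths. We remove the assumption that the faces are parallelograms. On every quad-graph of bounded mesh that satisfies the two other conditions, the Green's function is asymptotic to $\frac1{4\pi}\left(\log|v-v_0|\pm\log|J(v)-J(v_0)|\right)$, where $J$ is a quasiconformal homeomorphism of the plane independent of the pole $v_0$. The error is uniformly $O(|v-v_0|^{-1/K})$ if the angles $\varphi$ between diagonals satisfy $|\cos\varphi|\le(K-1)/(K+1)$.

\noindent
We also prove that discrete harmonic functions of growth $o(|v|^{1/K})$ are biconstant and that discrete Cauchy's kernels of order $|v|^{-1/K}$ exist. These exponents are optimal for every $K\ge1$.
\end{abstract}

\setlength{\parindent}{0pt}
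\setlength{\parskip}{1ex}

\section{Introduction}

We first recall what is known about discrete Green's functions in the plane. Then we describe our results in the order in which they are proven.

The linear theory of discrete holomorphic functions was carried from the square lattice to rhombic lattices by Duffin \cite{Du68} and to arbitrary quadrilaterals by Mercat \cite{Me08}. On rhombic lattices, Kenyon \cite{Ke02} wrote the Green's function as a contour integral of discrete exponentials and read off its asymptotics. His result was refined by B\"ucking \cite{Bue08} and by Chelkak and Smirnov \cite{ChSm11}. Building on the work of Bobenko, Mercat, and Suris \cite{BMS05}, Bobenko and G\"unther \cite[Theorem~3.2.2]{BG} treated parallelogram-graphs with bounded interior angles and bounded ratio of side lengths. Up to a constant on each color class, they found
\begin{equation}\label{eq:BG}
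G(v;v_0)=\frac1{4\pi}\log|v-v_0|\pm\frac1{4\pi}\log|J(v,v_0)|+O(|v-v_0|^{-2}).
\end{equation}
Here the sign is positive if $v$ and $v_0$ have the same color, and $J(v,v_0)$ is the sum of the reciprocals of the edges of a path from $v_0$ to $v$. On general quad-graphs, where discrete exponentials are not available, they proved that Green's functions and Cauchy's kernels exist and left their asymptotic behavior open.

Without integrability, much is known if the diagonals of each face are orthogonal. Convergence for the Dirichlet problem was proven by Skopenkov \cite{Sk13}, Werness \cite{We15}, and Gurel-Gurevich, Jerison, and Nachmias \cite{GJN20}, and a polynomial rate by Pechersky \cite{Pe25}. The regularity theory of Chelkak, Laslier, and Russkikh \cite{CLR23} led to the convergence of Green's functions on Tutte embeddings \cite{BCLR25} and to Mahfouf's description of Ising correlations by quasiconformal Green kernels \cite{Ma25}. The Laplacians in these works have positive weights. If the diagonals are not orthogonal, the Laplacian of a quad-graph couples the two color classes, and the maximum principle fails \cite{Sk13}. We know of no earlier extension of \eqref{eq:BG} to this setting.

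Our main result, Theorem~\ref{th:Green}, applies to every quad-graph with bounded interior angles, bounded ratio of side lengths in each face, and bounded mesh. The last condition holds automatically for parallelogram-graphs \cite[Proposition~A.3]{BG} and cannot be omitted in general. Faces may be nonconvex and arbitrarily small. If $|\cos\varphi_Q|\le (K-1)/(K+1)$ for the angles $\varphi_Q$ between the diagonals, then
\[
G(v;v_0)=\frac1{4\pi}\log|v-v_0|\pm\frac1{4\pi}\log|J(v)-J(v_0)|+O(|v-v_0|^{-1/K})
\]
uniformly in $v$ and $v_0$. The map $J$ is an orientation-reversing quasiconformal homeomorphism of $\mC$ whose distortion can be chosen arbitrarily close to $K$. So a quad-graph carries two conformal structures at large scales. The sum of the black and the white part of a discrete harmonic function sees the Euclidean one, and their difference sees the one given by $J$. In this generality $J$ is not explicit, and for parallelogram-graphs \eqref{eq:BG} remains the more precise statement.

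Section~\ref{sec:basic} provides interior estimates and a discrete Cauchy transform. The methods are those used for elliptic systems in the plane, namely reverse H\"older inequalities \cite{Gi83} and duality; compare the work on Green's matrices in \cite{DM95,DK09}.

In Section~\ref{sec:second} we construct $J$. We exponentiate a discrete logarithm with alternating signs and show that the scaling limits of the result are $K$-quasiconformal. The compactness method of Avellaneda and Lin \cite{AL87} then yields Theorem~\ref{th:Liouville}: discrete harmonic functions of growth $o(|v|^{1/K})$ are biconstant. Finally, the exponentials for different base points are glued to a single map.

Section~\ref{sec:asymptotics} contains the results on Green's functions and Cauchy's kernels. Theorem~\ref{th:sharp} shows that the exponent $1/K$ is optimal. It also shows that the Liouville-type statement \cite[Theorem~2.4.12]{BG} has to be restricted to $K\le2$, although its applications to parallelogram-graphs remain valid. The extremal quad-graphs are described in the appendix.

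\section{Discrete harmonic functions on planar quad-graphs}\label{sec:basic}

In this section we fix our notation, which mostly follows \cite{BG}, and prove the estimates that replace the maximum principle.

\subsection{Basic definitions and notation}

Let $\Lambda$ be a locally finite, strongly regular decomposition of $\mC$ into quadrilaterals with straight sides. Its vertex set $V$ is bipartite. We put $\eps=1$ on black and $\eps=-1$ on white vertices, and we call the functions $c_1+c_2\eps$ \textit{biconstant}. A face $Q$ has the vertices $b_-,w_-,b_+,w_+$ in counterclockwise order, $b_\pm$ being black, and $\varphi_Q:=\arg\frac{w_+-w_-}{b_+-b_-}\in(0,\pi)$. Throughout, we assume:
\begin{itemize}
\item[(A1)] All interior angles are at least $\alpha_0>0$, and the ratio of any two sides of a face is at least $q_0>0$.
\item[(A2)] All faces have diameter at most one.
\item[(A3)] $|\cos\varphi_Q|\le k:=(K-1)/(K+1)$ for all faces $Q$, where $K\ge1$.
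\end{itemize}
We will see that (A1) implies (A3) for some $K$, so (A3) only names a constant. Unless stated otherwise, the constants $c,C>0$, those implicit in $O$ and $\asymp$, and the meaning of ``large'' depend only on $\alpha_0,q_0,K$.

We write $B(x,r)$ for open disks, $A(x,r):=\{r\le|z-x|\le2r\}$, $\avg_S$ for the mean over $S$, $\|\cdot\|_S$ for the norm of $L^2(S)$, and
\[
[g]_{p,x,r}:=r^{1-2/p}\|g\|_{L^p(B(x,r))}.
\]

\begin{definition}
Let $u:V\to\mC$. On a face $Q$, let $\gr u$, $\partial_\Lambda u$, $\db u$ be the gradient and the Wirtinger derivatives of a real-affine function that has the same increments as $u$ along both diagonals. We regard them as piecewise constant functions on $\mC$ and define the bilinear form
\[
E(u,\phi):=\int_\mC\gr u\cdot\gr\phi .
\]
The function $u$ is \textit{discrete holomorphic} in an open set $U$ if $\db u=0$ on all faces meeting $U$. It is \textit{discrete harmonic} in $U$ if $E(u,\phi)=0$ for all $\phi$ with finite support in $U$.

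A \textit{discrete Green's function} for $v_0\in V$ is a real function $G$ with $E(G,\phi)=-\phi(v_0)/2$ for all finitely supported $\phi$. A \textit{discrete Cauchy's kernel} for a face $Q_0$ is a function $\mathcal K$ with $\db\mathcal K=\pi\mathbf 1_{Q_0}/\area(Q_0)$.
\end{definition}

These are the notions of \cite{BG}, except that we do not normalize $G(v_0)=0$. If $s,t$ are the slopes of $u$ along the two diagonals, then $|\gr u|^2\sin^2\varphi_Q=|s|^2+|t|^2-2\re(s\bar t)\cos\varphi_Q$. Multiplication by $\eps$ changes the sign of one slope. Hence
\begin{equation}\label{eq:twist}
|\gr(\eps u)|^2\le K|\gr u|^2 .
\end{equation}

\subsection{Interpolation along the medial graph}

By (A1), at most one angle of a face $Q$ exceeds $\pi-\alpha_0$. So the diagonal through the largest angle cuts $Q$ into two triangles whose angles are bounded from below. Thus $\area(Q)\asymp(\diam Q)^2$, both diagonals are comparable to $\diam Q$, and $\sin\varphi_Q\ge c$. In particular, $\gr\psi=\nabla\psi+O(\sup|\nabla^2\psi|)$ on $Q$ for smooth $\psi$, the supremum being taken over the convex hull of $Q$.

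Vertex degrees are bounded, and faces that touch have comparable diameters. The union $\hat Q$ of the faces touching $Q$ contains the $c\diam Q$-neighborhood of $Q$, since the piecewise linear function that is one at the vertices of $Q$ and zero at all others has slope at most $C/\diam Q$. Let $\ell(x)$ be the largest diameter of a face containing $x$. It follows that
\begin{equation}\label{eq:patch}
\hat Q\subset B(x,Cr)\quad\text{if $r\ge\ell(x)$ and $Q$ meets $B(x,r)$.}
\end{equation}

\begin{definition}
Identify each face with the unit square by an orientation-preserving map that is affine on the two triangles above. The segments between midpoints of consecutive sides cut the square into a central square and four corner triangles. For $u:V\to\mC$, let $u_\bullet:\mC\to\mC$ be the continuous function that is affine on these five pieces and takes the following values. It equals $u(b)$ at a black vertex $b$ and at the midpoints of all edges at $b$. At a white vertex, it equals the mean of $u$ over the neighbors. Define $u_\circ$ by exchanging the colors, and put
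\[
u_\pm:=\tfrac12(u_\bullet\pm u_\circ),\qquad Du:=(\nabla u_\bullet,\nabla u_\circ),\qquad \osc_Su:=\osc_Su_\bullet+\osc_Su_\circ .
\]
\end{definition}

Note that $u=u_++\eps u_-$ on $V$ and $(\eps u)_\pm=u_\mp$.

\begin{lemma}\label{lem:wedge}
Let $u,\phi:V\to\mC$ and let $Q$ be a face.
\begin{enumerate}
\item $c\|\gr u\|_{L^p(Q)}\le\|Du\|_{L^p(Q)}\le C\|\gr u\|_{L^p(\hat Q)}$ for $p\ge1$.
\item $\int_Qdu_\bullet\wedge d\phi_\circ=(u(b_+)-u(b_-))(\phi(w_+)-\phi(w_-))$.
\item $\int_Q\det(\gr u,\gr\phi)=\int_Q(du_+\wedge d\phi_+-du_-\wedge d\phi_-)$.
\item $E(u,\phi)=4\int\db u\,\partial_\Lambda\phi$ if $\phi$ has finite support. In particular, discrete holomorphic functions are discrete harmonic.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) is immediate from the construction. On each corner triangle one of $u_\bullet,\phi_\circ$ is constant, and the central square gives (ii). By (ii), both sides of (iii) equal $\frac12\int_Q(du_\bullet\wedge d\phi_\circ+du_\circ\wedge d\phi_\bullet)$. If $\phi$ has finite support, (iii) and Stokes' theorem give $\int\det(\gr u,\gr\phi)=0$, which is equivalent to (iv).
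\end{proof}

\subsection{Interior estimates}

\begin{lemma}\label{lem:interior}
There are $M>1$ and $p_1>2$ with the following property. Let $H$ be a vector field that is constant on faces, and let $E(u,\phi)=\int H\cdot\gr\phi$ for all $\phi$ supported in $B(x,Mr)$. Then:
\begin{enumerate}
\item $\|Du\|_{B(x,r)}\le C\osc_{B(x,Mr)}u+C\|H\|_{B(x,Mr)}$ if $r\ge1$.
\item $[Du]_{p,x,r}\le C\|Du\|_{B(x,Mr)}+C[H]_{p,x,Mr}$ if $2\le p\le p_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r\ge\ell(x)$. By \eqref{eq:patch}, there is a cutoff function $\eta$ with Lipschitz constant $1/r$ that equals one on $\hat Q$ whenever $Q$ meets $B(x,r)$, and such that the faces meeting its support lie in $B(x,Cr)$. If $\eta_Q$ is its maximum on the vertices of $Q$, then
\[
\gr(\eta^2\bar u)=\eta_Q^2\gr\bar u+O\Big(\eta_Qr^{-1}\max_{v\in Q}|u(v)|\Big)\quad\text{on }Q.
\]
Testing with $\eta^2\bar u$ and absorbing the gradient terms gives
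\[
\|Du\|_{B(x,r)}\le Cr^{-1}\big\||u_\bullet|+|u_\circ|\big\|_{B(x,Cr)}+C\|H\|_{B(x,Cr)} .
\]
Since we may subtract a biconstant from $u$, this proves (i). By the Sobolev--Poincar\'e inequality, it also proves
\[
\avg_{B(x,r)}|Du|^2\le C\big(\avg_{B(x,Cr)}|Du|\big)^2+C\avg_{B(x,Cr)}|H|^2 .
\]
With a larger $C$, the last inequality holds for $r\ge c\ell(x)$. For $r<c\ell(x)$ it holds for every $u$, because $Du$ is constant on convex polygons each of which fills a fixed proportion of $B(x,2r)$ if it meets $B(x,r)$. So we have a weak reverse H\"older inequality on all disks whose $C$-fold enlargement lies in the domain of the equation. Gehring's lemma in the form of Giaquinta and Modica \cite[Chapter~V]{Gi83} states that such an inequality implies (ii), with $p_1>2$ depending only on $C$.
\end{proof}

By covering, $M$ can be replaced by any number greater than one (in (i), for large $r$), and disks can be replaced by annuli. We fix $p\in(2,p_1)$ and will use Morrey's inequality $\osc_{B(x,r)}u\le C[Du]_{p,x,r}$ together with Lemma~\ref{lem:interior} to pass between energies and oscillations.

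\begin{definition}
An exponent $\gamma\in(0,1]$ is \textit{admissible} if
\[
\|Du\|_{B(x,r)}\le C(r/R)^\gamma\|Du\|_{B(x,R)}
\]
whenever $1\le r\le R$ and $u$ is discrete harmonic in $B(x,R)$.
\end{definition}

By Lemma~\ref{lem:interior}~(ii) and H\"older's inequality, every $\gamma\le1-2/p$ is admissible. If $\gamma$ is admissible, then Lemma~\ref{lem:interior}~(i) shows:
\begin{equation}\label{eq:Liouville}
\text{A discrete harmonic function on $V$ of growth $o(|v|^\gamma)$ is biconstant.}
\end{equation}

\subsection{Discrete Cauchy transform}

Let $\mathcal H$ be the completion of the finitely supported functions in the norm $\|\gr u\|_\mC$. Its elements are functions modulo biconstants.

\begin{lemma}\label{lem:T}
Let $\gamma$ be admissible and $r\ge1$.
\begin{enumerate}
\item Let $u\in\mathcal H$ satisfy $|E(u,\phi)|\le N[D\phi]_{p,x,r}$ for all $\phi\in\mathcal H$. After subtracting a biconstant, we have for all $R\ge10r$
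\[
\|Du\|_{\mC\setminus B(x,R)}+\sup_{|v-x|\ge R}|u(v)|\le CN(r/R)^\gamma .
\]
\item Let $h$ be constant on faces and supported in $B(x,r)$. There is a unique function $Th$ that tends to zero at infinity and solves $\db Th=h$. It satisfies (i) with $N=C\|h\|_\mC$, as well as $\|DTh\|_\mC\le C\|h\|_\mC$ and
\[
|Th(v)|\le C[h]_{p,x,r}\min\{1,r/|v-x|\}^\gamma .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $H=\gr\bar u$ on the faces not meeting $B(x,R/4)$ and $H=0$ on the others. Let $\psi\in\mathcal H$ solve $E(\psi,\phi)=\int H\cdot\gr\phi$ for all $\phi\in\mathcal H$. Then $\|\gr\psi\|_\mC\le\|H\|_\mC$, and $\psi$ is discrete harmonic in $B(x,R/4)$. Hence
\[
\|H\|_\mC^2=E(u,\psi)\le CN\|D\psi\|_{B(x,2r)}\le CN(r/R)^\gamma\|H\|_\mC .
\]
This bounds $Du$ outside $B(x,R/2)$. There $u$ is discrete harmonic, so its oscillations on dyadic annuli decay geometrically, and we can sum them.

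(ii) By Lemma~\ref{lem:wedge}~(iv), $2\db$ maps $\mathcal H$ isometrically into the space of square integrable functions that are constant on faces. Let $\bar q$ be orthogonal to the range. Testing with a function supported at one vertex shows that the sum of $q\,dz$ along the cycle of diagonals around this vertex is zero. So $q=\partial_\Lambda f$ for a discrete holomorphic $f$ of finite energy, and admissibility gives $q=0$. Thus $\db u=h$ has a solution in $\mathcal H$. As $E(u,\phi)=4\int h\,\partial_\Lambda\phi$, part (i) applies, and Lemma~\ref{lem:interior}~(ii) bounds the oscillation on $B(x,12r)$. Uniqueness follows from \eqref{eq:Liouville}.
\end{proof}

Given a center $y$, we denote by $h^{(n)}$ the restriction of $h$ to the faces that meet $B(y,2^n)$ but, if $n\ge1$, do not meet $B(y,2^{n-1})$.

\section{The second conformal structure}\label{sec:second}

In this section we construct the map $J$. We fix an admissible exponent $\gamma$ with $\gamma\le1/K$ and $\gamma<1$. At first we only know that small exponents are admissible. In Section~\ref{sec:Liouville} this will turn out to imply that $1/K$ is admissible, so that for $K>1$ all estimates hold with $\gamma=1/K$.

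\subsection{Two discrete logarithms}

Let $y\in\mC$. On faces not meeting $B(y,2)$, put
\[
h_y:=\db\log(v-y),\qquad \tilde h_y:=\db\big(\eps\log(\bar v-\bar y)\big),
\]
and put $h_y=\tilde h_y=0$ on the other faces. The choice of branches is irrelevant. Taylor's formula gives $h_y=O(|z-y|^{-2})$ and $\tilde h_y=O(|z-y|^{-1})$. By Lemma~\ref{lem:T}, $\xi_y:=\sum_nTh_y^{(n)}$ has energy at most $C$, and
\begin{equation}\label{eq:xi}
|\xi_y(v)|\le C\sum_n2^{-n}\min\{1,2^n/|v-y|\}^\gamma\le C(1+|v-y|)^{-\gamma}.
\end{equation}
Next, $\|DT\tilde h_y^{(n)}\|_{A(y,2^j)}\le C2^{-\gamma|n-j|}$. This follows from Lemma~\ref{lem:T} if $j\ge n$, and from admissibility, even on the enclosed disk, if $j<n$. So $\tilde\xi_y:=\sum_nT\tilde h_y^{(n)}$ converges modulo biconstants. By Lemma~\ref{lem:interior},
\begin{equation}\label{eq:annuli}
\osc_{S}\tilde\xi_y+r^{1-2/p_1}\|D\tilde\xi_y\|_{L^{p_1}(S)}\le C
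\end{equation}
for $S=A(y,r)$ with $r\ge1$, and for $S=B(y,1)$ with $r=1$. The multivalued functions
\[
L_y:=\log(v-y)-\xi_y,\qquad \tilde L_y:=\eps\log(\bar v-\bar y)-\tilde\xi_y
\]
are discrete holomorphic on all faces not meeting $B(y,2)$.

\begin{lemma}\label{lem:Pompeiu}
Let $f$ be discrete holomorphic on the faces not meeting $B(y,2)$, possibly multivalued, with $\|Df\|_{A(y,r)}\le C$ for $r\ge5$. Let $s$ be one of $f_+$ and $f_+-\log(z-y)$, and assume that $s$ is single-valued. Then $s$ has a limit $s_\infty$ at infinity. If $r=|x-y|$ is large and $1\le\rho\le r/2$, then
\[
\big|\avg_{B(x,\rho)}s-s_\infty\big|\le I(x):=\frac Cr+C\int_{B(x,r/2)}\frac{|Df|}{(\rho+|z-x|)^2}\le Cr^{-\gamma}.
\]
\end{lemma}
\begin{proof}
Admissibility gives $\int_{B(x,t)}|Df|\le Ct(t/r)^\gamma$ for $1\le t\le r/2$. As $\gamma<1$, this proves the last inequality.

Let $\iota(v):=v$. By Lemma~\ref{lem:wedge}~(iii), the form $df_+\wedge d\iota_+-df_-\wedge d\iota_-$ has integral zero on each face outside $B(y,5)$. The functions $\iota_+-z$ and $\iota_-$ and their gradients are bounded. We multiply the form by a Lipschitz function $\psi$ with compact support outside $B(y,10)$, and we integrate the terms containing $d(\iota_+-z)$ and $d\iota_-$ by parts. This gives
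\[
\Big|\int s\,\bar\partial\psi\Big|=\Big|\int\psi\,\bar\partial f_+\Big|\le C\int|Df(z)|\sup_{B(z,2)}|\nabla\psi| .
\]
Let $\sigma(z):=\bar z/\max\{|z|,\rho\}^2$, so that $\bar\partial\sigma=\rho^{-2}\mathbf 1_{B(0,\rho)}$. Take $\psi=\chi\cdot(\sigma(z-x)-\sigma(z-x'))$, where $\chi$ vanishes on $B(y,10)$ and equals one outside $B(y,11)$. A cutoff at infinity is harmless, because $\psi=O(|z|^{-2})$ and $s$ grows at most logarithmically. After subtracting a constant from $s$, the terms containing $\nabla\chi$ are $O(|x-y|^{-1}+|x'-y|^{-1})$. Since $\int_{A(y,t)}|Df|\le Ct$, the integral of $|Df||z-x|^{-2}$ outside $B(x,r/2)\cup B(y,5)$ is $O(1/r)$. Hence the means of $s$ over $B(x,\rho)$ and $B(x',\rho)$ differ by at most $I(x)+I(x')$. Both $I(x')$ and $\osc_{B(x',\rho)}s$ tend to zero as $x'\to\infty$, and the claim follows.
\end{proof}

By Lemma~\ref{lem:Pompeiu}, we can add a constant to $\tilde\xi_y$ such that $(\tilde L_y)_+\to0$ at infinity. Then $(\tilde\xi_y)_+$ is bounded by $C$ and tends to zero. Let $d_y(x)$ be the oscillation of a branch of $\eps\tilde L_y=\eps(\tilde L_y)_++(\tilde L_y)_-$ over all vertices at distance at most two from $x$. Lemma~\ref{lem:Pompeiu} with $\rho=1$ gives $d_y(x)\le 2I(x)+C\|D\tilde L_y\|_{B(x,4)}$. Using Young's convolution inequality for the second bound, we get for large $r$
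\begin{equation}\label{eq:d}
\sup_{A(y,r)}d_y\le Cr^{-\gamma},\qquad \|d_y\|_{A(y,r)}\le C\log r .
\end{equation}

We are still free to add a multiple of $\eps$ to $\tilde\xi_y$. Let $|y-y'|\le2^m$ with $m\ge0$, and put $h:=\tilde h_y-\tilde h_{y'}$. Outside $B(y,2^{m+2})$ we have $h=O(2^m|z-y|^{-2})$, so $\sum_nTh^{(n)}$ converges uniformly and tends to zero at infinity. It is bounded by $C$ outside $B(y,2^{m+1})$, as one sees by decomposing the inner parts of $\tilde h_y$ and $\tilde h_{y'}$ around their own centers. By \eqref{eq:Liouville}, it differs from $\tilde\xi_y-\tilde\xi_{y'}$ by a biconstant. So we can and do require that $\tilde\xi_y-\tilde\xi_0\to0$ at infinity for all $y$.

\begin{definition}
For $y\in\mC$, $v\in V$, and $r\ge1$, let
\[
F_y(v):=(\bar v-\bar y)\exp\big(-\eps(v)\tilde\xi_y(v)\big),\qquad
\omega(y,r):=r\,\big|\exp\big(-(\tilde\xi_y)_-(y+r)\big)\big| .
\]
\end{definition}

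Thus $F_y=\exp(\eps\tilde L_y)$. By \eqref{eq:annuli} and the preceding paragraph,
\begin{equation}\label{eq:F}
\begin{gathered}
|F_y(v)|\asymp\omega(y,|v-y|)\ \text{ if }|v-y|\ge1,\qquad F_y/F_{y'}\to1\ \text{ at infinity},\\
\omega(y,r)\asymp\omega(y',r')\ \text{ if }r\asymp r'\text{ and }|y-y'|=O(r).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:flux}
Let $\phi$ have finite support and equal $c_1+c_2\eps$ on $B(y,10)$. Then
\[
E(\re L_y,\phi)=-2\pi c_1,\qquad E(\re\tilde L_y,\phi)=-2\pi c_2=-\int\det\big(\gr\phi,\gr(\eps\arg(v-y))\big).
\]
\end{lemma}
\begin{proof}
For discrete holomorphic $f$ we have $\gr\re f\cdot\gr\phi=\det(\gr\phi,\gr\im f)$. The imaginary parts of $L_y$ and $\tilde L_y$ have the periods $2\pi$ and $-2\pi\eps$. Now apply Lemma~\ref{lem:wedge}~(iii) and Stokes' theorem.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $20\le r\le R$, $\mu:=\log(\omega(y,R)/\omega(y,r))$, and $S:=\{r\le|z-y|\le R\}$.
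\begin{enumerate}
\item If a real function $\psi$ equals $t$ on $B(y,r)$ and vanishes outside $B(y,R)$, then $(2\pi t)^2\le(2\pi\mu+C)E(\eps\psi,\eps\psi)$.
\item $2\pi\mu\le\|\gr(\eps\arg(v-y))\|_S^2+C$.
\end{enumerate}
Consequently, for all $1\le r\le R$,
\begin{equation}\label{eq:growth}
c(R/r)^{1/K}\le\omega(y,R)/\omega(y,r)\le C(R/r)^K .
\end{equation}
\end{lemma}
\begin{proof}
Put $U:=\re\tilde L_y$, so that $U=\eps\log\omega(y,t)+O(1)$ on $A(y,t)$. Suppose that $R\ge4r$. Let $\phi$ equal $-\mu\eps$ on $B(y,r)$, $U-\eps\log\omega(y,R)$ for $2r\le|v-y|\le R/2$, and zero outside $B(y,R)$. On the two remaining annuli we interpolate with cutoff functions, which costs bounded energy. Lemma~\ref{lem:flux} shows that both $\|\gr U\|_S^2$ and $E(\phi,\phi)$ equal $E(U,\phi)+O(1)=2\pi\mu+O(1)$. If $R<4r$, then $\mu$ and $\|\gr U\|_S$ are bounded, and (ii) is trivial.

Now (i) is the Cauchy--Schwarz inequality for $E(U,\eps\psi)=-2\pi t$. In the same way, the last identity of Lemma~\ref{lem:flux} gives
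\[
(2\pi\mu)^2\le(2\pi\mu+C)\big(\|\gr(\eps\arg(v-y))\|_S^2+C\big),
\]
which implies (ii). Finally, let $t=\log(R/r)$ and let $\psi$ be $\log(R/|v-y|)$ truncated to $[0,t]$. By \eqref{eq:twist}, the energies in (i) and (ii) are at most $2\pi Kt+C$. So $t/K-C\le\mu\le Kt+C$.
\end{proof}

\subsection{Discrete holomorphic charts}

The function $\eps F_y$ is only approximately discrete holomorphic, and we now correct it. The gain $\beta>\gamma$ in the next lemma is what avoids logarithmic losses later. We write $\omega_n=\omega_n(y):=\omega(y,2^n)$ and $e_n=e_n(y):=2^{-n\beta}\omega_n(y)$.

\begin{lemma}\label{lem:charts}
There are $\beta>\gamma$ and functions $g_{y,n}$ on $V$, discrete holomorphic in $B(y,2^n)$, such that:
\begin{enumerate}
\item $|g_{y,n+1}-g_{y,n}|\le Ce_n$ on $V$.
\item $|g_{y,n}-\eps F_y|\le C\sum_{j\le n}e_j\le C2^{-n\gamma}\omega_n$ on $V$.
\item On $B(y,2^n)$, the function $|(g_{y,n})_+|$ has supremum at most $C2^{-n\gamma}\omega_n$ and mean at most $Ce_n$.
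\end{enumerate}
\end{lemma}
\begin{proof}
Let $h:=\db(\eps F_y)$. Consider a face at a large distance of order $r=2^n$ from $y$, and let $l$ be the value of $\eps\tilde L_y$ at one of its vertices. With $\vartheta(t):=e^t-1-t$,
\[
\eps F_y=e^l\big(\tilde L_y+(1-l)\eps\big)+\eps e^l\vartheta(\eps\tilde L_y-l).
\]
The first summand is discrete holomorphic, and $\vartheta'(t)=O(t)$. Hence $|h|\le C\omega_nd_y|\gr\tilde L_y|$. Define $q>2$ by $1/p=1/p_1+1/q$. By H\"older's inequality, \eqref{eq:annuli}, and \eqref{eq:d},
\[
[h^{(n)}]_{p,y,2r}\le C\omega_n\,r^{-\gamma(1-2/q)}\Big(\frac{\log r}{r}\Big)^{2/q}\le Ce_n
\]
if we fix $\gamma<\beta<\min\{2\gamma,\gamma+2(1-\gamma)/q\}$. Note that $\beta<1$. For bounded $n$, the bound $Ce_n$ follows directly from \eqref{eq:annuli}. Put
\[
g_{y,n}:=\eps F_y-\sum_{j\le n}Th^{(j)} .
\]
Lemma~\ref{lem:T} and the inequality $\omega_j\le C2^{(j-n)\gamma}\omega_n$ give (i) and (ii).

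On $A(y,2^j)$ we have $|(\eps F_y)_+|\le C\omega_jd_y$ for large $j$, and near $y$ we have $|F_y|\le C\omega_0$. With \eqref{eq:d} and (ii), this bounds the supremum in (iii). It also bounds the mean of $|(\eps F_y)_+|$ by $C(n+1)2^{-n}\omega_n\le Ce_n$. The mean of $|(Th^{(j)})_+|$ is at most $C2^{(j-n)\gamma}e_j\le C2^{(j-n)(2\gamma-\beta)}e_n$, and we can sum over $j$.
\end{proof}

\subsection{Scaling limits}

Consider a sequence of quad-graphs with the same constants $\alpha_0,q_0,K$, together with points $y$ and integers $n\to\infty$. We suppress the index of the sequence and use the coordinate $\zeta=2^{-n}(z-y)$.

\begin{proposition}\label{prop:limit}
Along a subsequence, the following holds with locally uniform convergence.
\begin{enumerate}
\item $(F_y)_-/\omega_n\to0$ and $(F_y)_+/\omega_n\to\Phi$ on $\mC$, where $\Phi$ is an orientation-reversing $K$-quasiconformal homeomorphism with $\Phi(0)=0$ and $|\Phi|\asymp1$ on the unit circle.
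\item Let $f$ be discrete holomorphic in $B(y,2^n)$, with $f_\pm$ uniformly bounded there. Then $f_+\to P$ and $f_-\to\tilde P\circ\Phi$ on the unit disk, where $P$ and $\tilde P$ are holomorphic.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:interior}, the interpolations of a bounded sequence of discrete holomorphic functions are bounded in $W^{1,p}_{\rm loc}$. So they have locally uniform subsequential limits, and wedge products of their differentials converge as distributions. The faces shrink to points and these products are bounded in $L^1_{\rm loc}$. Hence, if the integrals of such a product over all faces lie in a closed convex cone, then so does the density of the limit almost everywhere. The same holds for linear combinations of products.

Applied to $g_{y,n+i}/\omega_n$ for $i=1,2,\dots$, this compactness and Lemma~\ref{lem:charts} give the convergence in (i) with some $\Phi\in W^{1,p}_{\rm loc}$. By \eqref{eq:F} and \eqref{eq:growth}, $\Phi$ vanishes exactly at $0$ and tends to infinity at infinity. On the unit circle, $|\Phi|\asymp1$ and $(F_y)_+=(\bar z-\bar y)\exp(-(\tilde\xi_y)_-)(1+o(1))$. So $\Phi$ has winding number $-1$.

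For discrete holomorphic $f$, Lemma~\ref{lem:wedge}~(ii) gives
\[
\int_Qd\bar f_\bullet\wedge df_\circ=|\partial_\Lambda f|^2\,\overline{(b_+-b_-)}(w_+-w_-)\in\{\tau:\ t|\re\tau|\le\im\tau\},
\]
where $t=\sqrt{1-k^2}/k$. If $k=0$, any $t>0$ will do. Take $f=a\,2^{-n}(v-y)+g_{y,n+i}/\omega_n$ with $a\in\mC$. The limit form $d(\overline{a\zeta+\Phi})\wedge d(a\zeta-\Phi)$ has the density
\[
2i\big(|a|^2+|\bar\partial\Phi|^2-|\partial\Phi|^2\big)-4\im\big(a\,\overline{\partial\Phi}\big).
\]
Almost everywhere it lies in the cone for a dense set of $a$, hence for all $a$. The choice $a=it\,\partial\Phi$ yields $(1+t^2)|\partial\Phi|^2\le|\bar\partial\Phi|^2$, that is, $|\partial\Phi|\le k|\bar\partial\Phi|$. So $\bar\Phi$ is $K$-quasiregular. By Stoilow factorization \cite[Section~5.5]{AIM09}, it is an entire function composed with a $K$-quasiconformal homeomorphism. The properties above force this entire function to be a polynomial of degree one.

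For (ii), note that $\det(\gr f,\gr f')=0$ for discrete holomorphic $f,f'$. By Lemma~\ref{lem:wedge}~(iii), the limits satisfy $df_+\wedge df'_+=df_-\wedge df'_-$. The choice $f'=2^{-n}(v-y)$ gives $df_+\wedge d\zeta=0$, and $f'=g_{y,n}/\omega_n$ gives $df_-\wedge d\Phi=0$. So $f_+$ is holomorphic, and $f_-$ solves the Beltrami equation of $\Phi$. Stoilow factorization applies again.
\end{proof}

When $y$ is fixed, we abbreviate $\osc_n:=\osc_{B(y,2^n)}$.

\begin{lemma}\label{lem:step}
There is $C_1$ such that for every $m\ge1$ there are $n_1\ge m$ and $\delta>0$ with the following property. Let $n\ge n_1$, $\kappa:=\omega_{n-m}/\omega_n$, and let $f$ be discrete holomorphic in $B(y,2^n)$.
\begin{enumerate}
\item There are $a,b\in\mC$ with $2^n|a|+\omega_n|b|\le C_1\osc_nf$ and
\[
\osc_{n-m}(f-av-bg_{y,n})\le C_1(4^{-m}+\kappa^2)\osc_nf .
\]
\item If $\avg_{B(y,2^n)}|f_+|\le\delta\osc_nf$, the same holds with $a=0$ and without the term $4^{-m}$.
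\end{enumerate}
\end{lemma}
\begin{proof}
Fix $m$ and take a sequence of counterexamples with $n\to\infty$, $\osc_nf=1$, and, for (ii), $\delta\to0$. After subtracting biconstants, Proposition~\ref{prop:limit} gives limits $P,\tilde P$ that are bounded by one and vanish at $0$. In case (ii), $P=0$. By \eqref{eq:growth}, we may assume that $\kappa\to\kappa_\infty>0$, and then $|\Phi|\le C\kappa_\infty$ on $B(0,2^{-m})$. The domain of $\tilde P$ contains $B(0,c)$. So on $B(0,2^{-m})$,
\[
|P-P'(0)\zeta|\le C4^{-m},\qquad|\tilde P\circ\Phi-\tilde P'(0)\Phi|\le C\kappa_\infty^2,
\]
and $|P'(0)|+|\tilde P'(0)|\le C$, where $C$ does not depend on $m$. If $C_1$ is large compared to this $C$, then $a=2^{-n}P'(0)$ and $b=\tilde P'(0)/\omega_n$ give a contradiction.
\end{proof}

\subsection{Discrete Liouville's theorem}\label{sec:Liouville}

\begin{proposition}\label{prop:Holder}
Let $0<\lambda\le1$, and assume that $\omega(y,r)\le C_0(r/r')^\lambda\omega(y,r')$ for $1\le r\le r'\le R$. If $u$ is discrete harmonic in $B(y,R)$, then
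\[
\|Du\|_{B(y,r)}\le C(r/R)^\lambda\|Du\|_{B(y,R)}\quad\text{for }1\le r\le R,
\]
where $C$ depends also on $\lambda$ and $C_0$.
\end{proposition}
\begin{proof}
We may assume that $u$ is real and that $r$ and $R/r$ are large. In $B(y,R-1)$ we have $u=\re f$ for a discrete holomorphic $f$ \cite[Lemma~2.4.6]{BG}, and $|\gr\im f|=|\gr u|$. Let $R/8\le2^N\le R/4$. By Lemma~\ref{lem:interior}, it suffices to show that $\osc_nf\le C2^{(n-N)\lambda}\osc_Nf$ for large $n\le N$.

Fix $m$ with $C_1(1+C_0^2)2^{-m\lambda}\le1/2$. For $n=N,N-m,\dots$ we write $f=a_nv+b_ng_{y,n}+f_n$, starting with $a_N=b_N=0$. Given $f_n$, take $a,b$ from Lemma~\ref{lem:step}~(i) and put $a_{n-m}=a_n+a$ and $b_{n-m}=b_n+b$. Then
\[
f_{n-m}=(f_n-av-bg_{y,n})+b_{n-m}(g_{y,n}-g_{y,n-m}).
\]
The weights $W_n:=\max_{j\le n}2^{-j\lambda}\omega_j$ are nondecreasing, and $W_n\le C_02^{-n\lambda}\omega_n$. Let
\[
X_n:=2^{-n\lambda}\osc_nf_n,\qquad Y_n:=2^{n(1-\lambda)}|a_n|+W_n|b_n| .
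\]
Lemmas~\ref{lem:step}~(i) and~\ref{lem:charts}~(i) give
\[
Y_{n-m}\le Y_n+C_0C_1X_n,\qquad X_{n-m}\le\tfrac12X_n+C2^{-n\beta}Y_{n-m}.
\]
So in each step $Y_n+2C_0C_1X_n$ grows at most by the factor $1+C2^{-n\beta}$. The product of these factors is bounded. Hence $2^{-n\lambda}\osc_nf\le C(X_n+Y_n)\le CX_N$.
\end{proof}

By \eqref{eq:growth}, the proposition always applies with $\lambda=1/K$. Together with \eqref{eq:Liouville}, this proves:

\begin{theorem}\label{th:Liouville}
The exponent $1/K$ is admissible. Every discrete harmonic function $u$ on $V$ with $u(v)=o(|v|^{1/K})$ is biconstant.
\end{theorem}

\subsection{Gluing the charts}

In this subsection, $K>1$ and $\gamma=1/K$. We first show that charts with different centers differ essentially by translations.

\begin{lemma}\label{lem:transition}
If $|y-y'|\le2^n$, then $\osc_{B(y,2^n)}(g_{y',n}-g_{y,n})\le Ce_n(y)$.
\end{lemma}
\begin{proof}
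We may assume that $n$ is large, so that $\osc_jg_{y,j}\asymp\omega_j$ for $j\ge n$. Choose $b_j\in\mC$ such that $f_j:=g_{y',j+1}-b_jg_{y,j}$ minimizes $X_j:=\osc_jf_j/\omega_j$. Comparing with the coefficient $1$ and using \eqref{eq:F}, we see that $X_j$ and $b_j$ are bounded by $C$, and that $X_j\to0$ and $b_j\to1$ as $j\to\infty$.

By \eqref{eq:growth}, we can fix $m$ such that $C_1\kappa\le1/2$ in Lemma~\ref{lem:step}. The mean of $|(f_j)_+|$ over $B(y,2^j)$ is at most $Ce_j$ by Lemma~\ref{lem:charts}~(iii). So either $X_j\le C\delta^{-1}2^{-j\beta}$, or Lemma~\ref{lem:step}~(ii) applies to $f_j$. In both cases, Lemma~\ref{lem:charts}~(i) gives
\[
X_{j-m}\le\tfrac12X_j+C2^{-j\beta}\quad\text{for }j\ge n+m .
\]
Iterating from infinity, we obtain $X_j\le C2^{-j\beta}$. Comparing $f_j$ with $f_{j+1}$ now gives $|b_j-b_{j+1}|\le C2^{-j\beta}$. So $|b_n-1|\le C2^{-n\beta}$, and the claim follows.
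\end{proof}

Write $F(x,y):=(F_y)_+(x)$. We assemble these approximate increments by a sum over dyadic scales, in the spirit of the extension theorem of Lyons and Victoir \cite{LV07}.

\begin{proposition}\label{prop:J}
For every $K'>K$ there is an orientation-reversing $K'$-quasiconformal homeomorphism $J$ of $\mC$ such that
\begin{equation}\label{eq:J}
|J(x)-J(y)-F(x,y)|\le Cr^{-\gamma}\omega(y,r)\quad\text{if }r\ge\max\{1,|x-y|\}.
\end{equation}
Here $C$ depends also on $K'$.
\end{proposition}
\begin{proof}
Put $c_n(x,y):=(g_{y,n})_-(x)-(g_{y,n})_-(y)$. We apply Lemmas~\ref{lem:charts} and~\ref{lem:transition}, shifting $n$ by a constant if necessary. For points $x,x',y$ at mutual distances $O(2^n)$, they give
\begin{equation}\label{eq:cocycle}
\begin{gathered}
c_n(x,y)=c_n(x,x')+c_n(x',y)+O(e_n),\qquad c_{n+1}(x,y)=c_n(x,y)+O(e_n),\\
c_n(x,y)=F(x,y)+O(2^{-n\gamma}\omega_n).
\end{gathered}
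\end{equation}

\textit{Step 1: Partitions of unity.} Fix $\theta\in(0,1)$ with $K(1-\theta)<\beta$. Let $Z_n:=2^n\mZ[i]$ and $Z:=Z_{n_0}$ for a large $n_0$. For distinct $x,y\in Z$, put
\[
\varrho(x,y):=|F(x,y)|+|F(y,x)|\asymp\omega(y,|x-y|).
\]
By \eqref{eq:cocycle}, $\varrho$ satisfies the triangle inequality up to a factor $1+C2^{-n_0\gamma}$. So we can fix $n_0$ such that $\varrho(x,y)^\theta\le2\max\{\varrho(x,x')^\theta,\varrho(x',y)^\theta\}$. By Frink's lemma \cite[Theorem~1.2]{Sch06}, this inequality implies that there is a metric $\mathsf d$ on $Z$ with $\mathsf d\le\varrho^\theta\le4\mathsf d$.

For $n\ge n_0$ and $a\in Z_n$, consider the function $\min\{1,\omega_n(a)^{-\theta}\mathsf d(x,Z\setminus B(a,2^{n+1}))\}$ of $x\in Z$. It is at least $c$ on $B(a,2^n)$. Dividing by the sum over $a$, we get a partition of unity $\chi_{n,a}$ on $Z$ with bounded overlap and
\begin{equation}\label{eq:chi}
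|\chi_{n,a}(x)-\chi_{n,a}(y)|\le C\big(\omega_m(y)/\omega_n(y)\big)^\theta\quad\text{if }|x-y|\le2^m\le2^n .
\end{equation}

\textit{Step 2: A map satisfying \eqref{eq:J}.} Fix $N$, and replace the partition of level $N+1$ by the single function $\chi_{N+1,0}=1$. For $x\in Z\cap B(0,2^N)$ put
\[
J_N(x):=\sum_{n=n_0}^N\sum_{a,b}\chi_{n,a}(x)\chi_{n+1,b}(x)\,c_n(a,b),\qquad
P_n(x;y):=\sum_a\chi_{n,a}(x)\,c_n(a,y).
\]
Let $x,y$ be two such points with $|x-y|\le2^m$ and $n_0\le m\le N$.

For $n\ge m$ we insert $c_n(a,b)=c_n(a,y)-c_{n+1}(b,y)+O(e_n)$ into both $J_N(x)$ and $J_N(y)$. The main terms telescope and contribute $P_m(x;y)-P_m(y;y)$ to the difference. The error terms are the same in both sums, and only their weights differ. By \eqref{eq:chi} and \eqref{eq:growth}, they contribute at most
\[
C\sum_{n\ge m}e_n(\omega_m/\omega_n)^\theta\le C\omega_m\sum_{n\ge m}2^{-n\beta}2^{(n-m)K(1-\theta)}\le Ce_m .
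\]
For $n<m$ we telescope $J_N(x)$ with the base point $x$. This gives
\[
P_{n_0}(x;x)-P_m(x;x)+O\Big(\sum_{n<m}e_n(x)\Big)=-P_m(x;x)+O(2^{-m\gamma}\omega_m),
\]
and likewise for $y$. Altogether,
\[
J_N(x)-J_N(y)=P_m(x;y)-P_m(x;x)+O(2^{-m\gamma}\omega_m)=c_m(x,y)+O(2^{-m\gamma}\omega_m).
\]
Let $J_*$ be a subsequential limit of $J_N-J_N(0)$, extended to $\mC$ by its value at a nearest point of $Z$. By \eqref{eq:cocycle} and $\omega_0\le C2^{-m\gamma}\omega_m$, the map $J_*$ satisfies \eqref{eq:J}.

\textit{Step 3: Regularization.} Below, $o(\cdot)$ refers to $n\to\infty$ and is uniform in the quad-graph and in $a\in Z_n$. By \eqref{eq:J} and Proposition~\ref{prop:limit}, there are orientation-reversing $K$-quasiconformal homeomorphisms $\Phi_a$ with $J_*-\Phi_a=o(\omega_n(a))$ on $B(a,2^n)$. By the measurable Riemann mapping theorem \cite[Section~5.3]{AIM09}, there is an orientation-reversing $K$-quasiconformal homeomorphism $\Psi$ of $\mC$ that has, for each $a$, the Beltrami coefficient of $\Phi_a$ on the square of side $2^n$ centered at $a$.

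We claim that there are complex affine maps $\Theta_a$ with $J_*-\Theta_a\circ\Psi=o(\omega_n(a))$ on $B(a,2^{n+2})$. Indeed, rescale any sequence with $n\to\infty$ around $a$. Along a subsequence, normalizations of $J_*$ and $\Psi$ converge to quasiconformal maps $\Phi$ and $\Psi_\infty$. The map $\Phi\circ\Psi_\infty^{-1}$ is conformal on the image of each open square, hence almost everywhere. So it is affine, which proves the claim.

Let $\rho_a:=\diam\Psi(B(a,2^n))$. Then $|\Theta_a'|\rho_a\asymp\omega_n(a)$. Since $\Psi$ is quasisymmetric, there is a partition of unity $\eta_a$ subordinate to the sets $\Psi(B(a,2^{n+1}))$ with $|\nabla\eta_a|\le C/\rho_a$. Put $\Theta:=\sum_a\eta_a\Theta_a$. On $\Psi(B(a,2^n))$, all affine maps that occur in this sum differ from $\Theta_a$ by $o(|\Theta_a'|\rho_a)$. So $\nabla(\Theta-\Theta_a)=o(|\Theta_a'|)$ there. Fix $n$ so large that $\Theta$ is $K'/K$-quasiregular, and put $J:=\Theta\circ\Psi$. Then $|J(x)-J_*(x)|\le C\omega(x,1)$, so $J$ satisfies \eqref{eq:J}. In particular, $J(x)/F(x,0)\to1$ at infinity. Thus $\bar J$ is a proper $K'$-quasiregular map of degree one, and therefore a homeomorphism.
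\end{proof}

\section{Discrete Green's functions and Cauchy's kernels}\label{sec:asymptotics}

We now prove the main theorem and the corresponding bound for Cauchy's kernels. Then we discuss their optimality.

\subsection{Asymptotics of the discrete Green's function}

\begin{theorem}\label{th:Green}
Let $\Lambda$ satisfy \textnormal{(A1)--(A3)} and let $K'>K$. There are an orientation-reversing $K'$-quasiconformal homeomorphism $J$ of $\mC$ and discrete Green's functions $G(\cdot;v_0)$, $v_0\in V$, such that
\begin{equation}\label{eq:main}
G(v;v_0)=\frac1{4\pi}\log|x-y|+\frac{\eps(v)\eps(v_0)}{4\pi}\log|J(x)-J(y)|+O\big(|v-v_0|^{-1/K}\big)
\end{equation}
whenever $|v-v_0|\ge R_0$. This holds for $x=v$, $y=v_0$, and more generally for all $x,y\in\mC$ with $|x-v|\le1$ and $|y-v_0|\le1$. The number $R_0$ and the implied constant depend only on $\alpha_0,q_0,K,K'$. If $K=1$, one can take $J(z)=\bar z$.

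Up to biconstants, $G(\cdot;v_0)$ is the only discrete Green's function for $v_0$ of growth $o(|v|^{1/K})$.
\end{theorem}
\begin{proof}
Uniqueness follows from Theorem~\ref{th:Liouville}. Put $R:=|v-v_0|$ and
\[
U:=\frac1{4\pi}\re\big(L_{v_0}+\eps(v_0)\tilde L_{v_0}\big),
\]
where $\log|v-v_0|$ is replaced by zero for $R<1$. By Lemma~\ref{lem:flux}, the functional $\nu(\phi):=E(U,\phi)+\phi(v_0)/2$ vanishes on all finitely supported $\phi$ that are biconstant on $B(v_0,10)$. Let $\eta$ be a cutoff function that equals one on this disk and is supported in $B(v_0,11)$. Then $\nu(\phi)=\nu(\eta(\phi-\phi_0))$ for every biconstant $\phi_0$. As $\|\gr U\|_{B(v_0,13)}\le C$, Morrey's inequality gives $|\nu(\phi)|\le C[D\phi]_{p,v_0,15}$.

Since $\nu$ involves only finitely many increments along diagonals, it is continuous on $\mathcal H$. So $\nu=E(u,\cdot)$ for a real $u\in\mathcal H$. By Lemma~\ref{lem:T}~(i) and Theorem~\ref{th:Liouville}, we can choose $u=O(R^{-1/K})$. Then $G(\cdot;v_0):=U-u$ is a discrete Green's function, and
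\begin{equation}\label{eq:G}
4\pi G(v;v_0)=\log R-\re\xi_{v_0}(v)+\eps(v)\eps(v_0)\log|F_{v_0}(v)|+O(R^{-1/K}).
\end{equation}

Let $K>1$ and $\gamma=1/K$. Then $\xi_{v_0}(v)=O(R^{-\gamma})$ by \eqref{eq:xi}. By \eqref{eq:d}, \eqref{eq:F}, and \eqref{eq:J},
\[
J(v)-J(v_0)=F_{v_0}(v)\big(1+O(R^{-\gamma})\big).
\]
Moreover, $|J(x)-J(v)|\le C\omega(v,1)\le CR^{-\gamma}\omega(v_0,R)$, and the same bound holds for $|J(y)-J(v_0)|$. This proves \eqref{eq:main}.

Let $K=1$, and drop the index $v_0$. Since all diagonals are orthogonal, $\eps\bar f$ is discrete holomorphic wherever $f$ is. So we can use $\eps\bar L$ in place of $\tilde L$ in the construction above. Then $\log|F|=\log R-\re\xi$ in \eqref{eq:G}, and it remains to prove that $\xi=O(1/R)$. Let $S(r)$ be the supremum of $|\xi_+|+|\xi_-|$ outside $B(v_0,r)$. Fix a small $t>0$, and let $r=|x-v_0|$ be large. Lemma~\ref{lem:Pompeiu}, applied to $L$ and $\eps\bar L$ with $\rho=tr$, shows that the means of $\xi_\pm$ over $B(x,tr)$ are $O(t^{-2}r^{-1})$. Since $\db\xi=O(r^{-2})$ on $B(x,r/2)$, Lemma~\ref{lem:interior} gives
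\[
\osc_{B(x,tr)}\xi\le Ct^{1-2/p}\big(S(r/2)+1/r\big).
\]
For a suitable $t$ we get $S(r)\le S(r/2)/4+C/r$. As $S$ is bounded, $S(r)\le C/r$.
\end{proof}

\subsection{Decay of discrete Cauchy's kernels}

\begin{theorem}\label{th:Cauchy}
For every face $Q_0$ there is exactly one discrete Cauchy's kernel $\mathcal K_{Q_0}$ that tends to zero at infinity. If $\dist(v,Q_0)\ge20$, then
\[
|\mathcal K_{Q_0}(v)|\le C(\diam Q_0)^{-1}\dist(v,Q_0)^{-1/K}.
\]
Every discrete Cauchy's kernel for $Q_0$ of growth $o(|v|^{1/K})$ differs from $\mathcal K_{Q_0}$ by a biconstant.
\end{theorem}
\begin{proof}
The function $h=\pi\mathbf 1_{Q_0}/\area(Q_0)$ satisfies $\|h\|_\mC\le C/\diam Q_0$. Apply Theorem~\ref{th:Liouville} and Lemma~\ref{lem:T} with $r=2$ to $\mathcal K_{Q_0}:=Th$.
\end{proof}

\subsection{Optimality of the exponent}

\begin{theorem}\label{th:sharp}
For every $K\ge1$ there is a quad-graph satisfying \textnormal{(A1)--(A3)}, with convex faces and side lengths bounded from below, that has the following properties.
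\begin{enumerate}
\item There is a discrete holomorphic function $g$ on $V$ with $|g(v)|\asymp|v|^{1/K}$ and $\gr g=O(|z|^{1/K-1})$ at infinity.
\item There is a face that has no discrete Cauchy's kernel of order $o(|v|^{-1/K})$.
\item There is no choice of $J$ and of discrete Green's functions for which \eqref{eq:main} holds, for all $x,y$ allowed there, with the error $o(|v-v_0|^{-1/K})$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) For $K=1$, take a square lattice and $g(v)=v$. For $K>1$, take the quad-graph of Lemma~\ref{lem:example} and $\gamma=1/K$. By Lemma~\ref{lem:example_growth}, $\omega(0,r)\asymp r^{1/K}$. As $\beta>1/K$, the series $\sum_ne_n(0)$ converges. So by Lemma~\ref{lem:charts}, $g:=\lim_ng_{0,n}$ exists, is discrete holomorphic, and equals $\eps F_0+O(1)$. By Lemma~\ref{lem:example_growth}, Proposition~\ref{prop:Holder} applies in $B(x,|x|/2)$ with $\lambda=1$. Hence
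\[
\|Dg\|_{B(x,2)}\le C|x|^{-1}\|Dg\|_{B(x,|x|/2)}\le C|x|^{1/K-1}.
\]
The areas of the faces are bounded from below, so this bounds $\gr g$ pointwise.

(ii), (iii) Let $u=o(|v|^{-1/K})$ be discrete harmonic outside a finite set. Let $\eta$ be a cutoff function that equals one on $B(0,R)$ and zero outside $B(0,2R)$, and let $S$ be a slight enlargement of $A(0,R)$. Since $E(g,\eta u)=0$, Lemma~\ref{lem:interior}~(i) gives
\[
|E(u,\eta g)|=|E(u,\eta g)-E(g,\eta u)|\le C\|Du\|_S\sup_S|g|+C\|Dg\|_S\sup_S|u|\to0
\]
as $R\to\infty$. Choose a face $Q_0$ with $\partial_\Lambda g(Q_0)\ne0$. For a discrete Cauchy's kernel $u$, we have $E(u,\eta g)=4\pi\partial_\Lambda g(Q_0)\ne0$, which proves (ii). Let $b_\pm$ be the black vertices of $Q_0$. If (iii) failed, we could use the same $x$ and $y$ for both poles $b_\pm$ and would get $u:=G(\cdot;b_-)-G(\cdot;b_+)=o(|v|^{-1/K})$. But $E(u,\eta g)=(g(b_+)-g(b_-))/2\ne0$.
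\end{proof}

\begin{remark}
Theorem~2.4.12 of \cite{BG} asserts that, for bounded interior angles and side lengths, a discrete harmonic function with increments $o(|v|^{-1/2})$ along diagonals is biconstant. By Theorem~\ref{th:Liouville}, this is true if $K\le2$, that is, if $|\cos\varphi_Q|\le1/3$. By Theorem~\ref{th:sharp}~(i), it fails for every $K>2$. The energy of the comparison function used in \cite{BG} depends on the boundary values themselves and not only on their increments.

For parallelogram-graphs a stronger statement holds. There, $|J(v,v_0)|\asymp|v-v_0|$ in \eqref{eq:BG} by the proof of \cite[Theorem~3.2.2]{BG}. Uniqueness and \eqref{eq:G} then give $\omega(v_0,r)\asymp r$, with constants depending on $\Lambda$ and $v_0$. So by Proposition~\ref{prop:Holder}, every discrete harmonic function of growth $o(|v|)$ is biconstant.
\end{remark}

\begin{remark}
Two finer questions remain open for $K>1$. We do not know whether one can take $K'=K$ in Theorem~\ref{th:Green}. Also, Theorem~\ref{th:sharp}~(iii) does not exclude that a special choice of $J$ gives a smaller error if \eqref{eq:main} is required only for $x=v$ and $y=v_0$.
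\end{remark}

\appendix
\numberwithin{theorem}{section}

\section{Appendix: Extremal quad-graphs}

We construct quad-graphs on which $J$ behaves like the radial stretching $\bar z|z|^{1/K-1}$. Here $K>1$, and constants may depend on the quad-graph.

\begin{lemma}\label{lem:example}
There is a quad-graph satisfying \textnormal{(A1)--(A3)}, with convex faces and side lengths bounded from below, and there are radii $r_m\asymp3^m$, such that the following holds. Every face at distance at least $C$ from the circles $|z|=r_m$ is a trapezoid that is symmetric about a ray from the origin. If $\psi_1,\psi_2$ are the radial and tangential components of $\gr\psi$ on such a face, then
\begin{equation}\label{eq:trapezoid}
|\gr(\eps\psi)|^2=K|\psi_1|^2+K^{-1}|\psi_2|^2 .
\end{equation}
\end{lemma}
\begin{proof}
We use the one-to-three transition pattern known from mesh generation, with special coordinates. Let $q=(1+\sqrt5)/2$. In the rectangle $[0,3]\times[0,\sqrt5]$, join $(3-q,q)$ to $(0,0)$, $(1,\sqrt5)$, and $(q,q)$, and join $(q,q)$ to $(3,0)$ and $(2,\sqrt5)$. This cuts the rectangle into four convex quadrilaterals. All of them have orthogonal diagonals, because $\sqrt5-q=q-1$ and $(3-q)+\sqrt5(q-\sqrt5)=0$.

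Let $N$ be large and even, put $\theta_m:=2\pi/(3^mN)$, and define $\tau_m$ by
\[
\tanh(\tau_m/2)=\sqrt K\tan(\theta_m/2).
\]
We tile the half-cylinder $\{\re\zeta\ge0\}/2\pi i\mZ$ from left to right. For $m=0,1,\dots$, we place $\lceil(\log3)/\tau_m\rceil$ rings of rectangles of size $\tau_m\times\theta_m$. They are followed by one ring of copies of the pattern, scaled by $\theta_{m+1}$ and turned such that it passes from the spacing $\theta_m$ to $\theta_{m+1}$. We map the vertices by the exponential function and join them by segments. The inner $N$-gon is filled with $N/2$ kites that meet at $0$.

Stage $m$ has length $\log3+O(3^{-m})$. So it lies at a distance of order $3^m$ from the origin, and all edges have comparable lengths. The faces coming from the pattern are $O(1/N)$-perturbations of similar copies of the four quadrilaterals above. For large $N$ they are convex and satisfy (A3), and so do the kites. A rectangle becomes an isosceles trapezoid whose height $h$ and midline $l$ satisfy $h/l=\tanh(\tau_m/2)/\tan(\theta_m/2)=\sqrt K$. In radial and tangential coordinates its diagonals are $(h,\pm l)$. Hence $|\cos\varphi_Q|=k$ and $\gr(\eps\psi)=\pm(l\psi_2/h,\,h\psi_1/l)$, which is \eqref{eq:trapezoid}. A final scaling gives (A2).
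\end{proof}

\begin{lemma}\label{lem:example_growth}
On this quad-graph, $\omega(0,r)\asymp r^{1/K}$ for $r\ge1$. Moreover, $\omega(x,r)\le C(r/r')\,\omega(x,r')$ for $1\le r\le r'\le|x|/2$.
\end{lemma}
\begin{proof}
By \eqref{eq:trapezoid}, $|\gr(\eps\arg v)|^2=K^{-1}|z|^{-2}+O(|z|^{-3})$ on the trapezoids. The faces near the circle $|z|=r_m$ contribute $O(3^{-m})$ to the integral of this quantity. So Lemma~\ref{lem:growth}~(ii) gives $\omega(0,r)\le Cr^{1/K}$. The converse inequality is contained in \eqref{eq:growth}.

For the second claim we may assume $r\ge20$ and $t:=\log(r'/(Kr))\ge1$. Introduce area-preserving coordinates $s=(s_1,s_2)$ by
\[
z-x=\frac x{|x|}\big(K^{1/2}s_1+iK^{-1/2}s_2\big),
\]
and let $\psi$ be $\log(r'/(\sqrt K|s|))$ truncated to $[0,t]$. Then $\psi=t$ on $B(x,r)$ and $\psi=0$ outside $B(x,r')$. On an annulus $A(x,\rho)\subset B(x,|x|/2)$, the radial direction varies by $O(\rho/|x|)$, and the faces on which \eqref{eq:trapezoid} fails or $\psi$ is not smooth have total area $O(\rho)$. So the energy of $\eps\psi$ on this annulus differs from the integral of $|\nabla_s\psi|^2$ by $O(\rho/|x|+1/\rho)$. Summing over dyadic $\rho$ gives $E(\eps\psi,\eps\psi)=2\pi t+O(1)$. By Lemma~\ref{lem:growth}~(i), $\log(\omega(x,r')/\omega(x,r))\ge t-C$.
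\end{proof}

\begin{remark}
The same construction shows that (A2) cannot be omitted from Theorem~\ref{th:Green}. Continue stage $m=0$ forever, so that (A1) and (A3) hold. Test a discrete Green's function for $v_0=0$ with the indicator function of a centered disk. It follows that its mean over a circle of vertices increases by $\sqrt K\theta_0/(4\pi)$ from one circle to the next. The alternating term in \eqref{eq:main} has bounded means because $J$ is quasisymmetric. So \eqref{eq:main} would require the rate $\tau_0/(4\pi)$. But $\tau_0>\sqrt K\theta_0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AIM09} K.~Astala, T.~Iwaniec, and G.~Martin. \textit{Elliptic partial differential equations and quasiconformal mappings in the plane}. Princeton University Press, 2009.

\bibitem{AL87} M.~Avellaneda and F.-H.~Lin. Compactness methods in the theory of homogenization. \textit{Comm. Pure Appl. Math.} 40, 1987.

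\bibitem{BCLR25} M.~Basok, D.~Chelkak, B.~Laslier, and M.~Russkikh. Harmonic functions on Tutte embeddings and linearized Monge--Amp\`ere equation. arXiv:2511.06587.

\bibitem{BG} A.~I.~Bobenko and F.~G\"unther. Discrete complex analysis on planar quad-graphs. arXiv:1505.05673. Published in \textit{Advances in Discrete Differential Geometry}, Springer, 2016. Our quotations and statement numbers refer to the arXiv version of May 2015.

\bibitem{BMS05} A.~I.~Bobenko, C.~Mercat, and Yu.~B.~Suris. Linear and nonlinear theories of discrete analytic functions. Integrable structure and isomonodromic Green's function. \textit{J. Reine Angew. Math.} 583, 2005.

\bibitem{Bue08} U.~B\"ucking. Approximation of conformal mappings by circle patterns. \textit{Geom. Dedicata} 137, 2008.

\bibitem{CLR23} D.~Chelkak, B.~Laslier, and M.~Russkikh. Dimer model and holomorphic functions on t-embeddings of planar graphs. \textit{Proc. Lond. Math. Soc.} 126, 2023.

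\bibitem{ChSm11} D.~Chelkak and S.~Smirnov. Discrete complex analysis on isoradial graphs. \textit{Adv. Math.} 228, 2011.

\bibitem{DM95} G.~Dolzmann and S.~M\"uller. Estimates for Green's matrices of elliptic systems by $L^p$ theory. \textit{Manuscripta Math.} 88, 1995.

\bibitem{DK09} H.~Dong and S.~Kim. Green's matrices of second order elliptic systems with measurable coefficients in two dimensional domains. \textit{Trans. Amer. Math. Soc.} 361, 2009.

\bibitem{Du68} R.~J.~Duffin. Potential theory on a rhombic lattice. \textit{J. Combinatorial Theory} 5, 1968.

\bibitem{Gi83} M.~Giaquinta. \textit{Multiple integrals in the calculus of variations and nonlinear elliptic systems}. Princeton University Press, 1983.

\bibitem{GJN20} O.~Gurel-Gurevich, D.~C.~Jerison, and A.~Nachmias. The Dirichlet problem for orthodiagonal maps. \textit{Adv. Math.} 374, 2020.

\bibitem{Ke02} R.~Kenyon. The Laplacian and Dirac operators on critical planar graphs. \textit{Invent. Math.} 150, 2002.

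\bibitem{LV07} T.~Lyons and N.~Victoir. An extension theorem to rough paths. \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 24, 2007.

\bibitem{Ma25} R.~Mahfouf. From the planar Ising model to quasiconformal mappings. arXiv:2512.20361.

\bibitem{Me08} C.~Mercat. Discrete complex structure on surfel surfaces. In \textit{Discrete Geometry for Computer Imagery}, Lecture Notes in Comput. Sci. 4992, Springer, 2008.

\bibitem{Pe25} D.~Pechersky. A polynomial rate of convergence for the Dirichlet problem on orthodiagonal maps. arXiv:2503.20284.

\bibitem{Sch06} V.~Schroeder. Quasi-metric and metric spaces. \textit{Conform. Geom. Dyn.} 10, 2006. arXiv:math/0607304.

\bibitem{Sk13} M.~Skopenkov. The boundary value problem for discrete analytic functions. \textit{Adv. Math.} 240, 2013.

\bibitem{We15} B.~M.~Werness. Discrete analytic functions on non-uniform lattices without global geometric control. arXiv:1511.01209.

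\end{thebibliography}

\end{document}
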